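# Unstable homotopy invariance for elementary groups over integral domains: a complete classification

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Rings are commutative with 1, and homology is integral unless stated otherwise. For $G\in\{E_n,SL_n,GL_n\}$, put
$$NH_i(G,R)=\operatorname{coker}\big(H_i(G(R))\to H_i(G(R[t]))\big).$$
Evaluation at $t=0$ gives $H_i(G(R[t]))\cong H_i(G(R))\oplus NH_i(G,R)$. We say that *invariance holds for $(G,R)$* if all $NH_i(G,R)$ vanish.

A ring is an *$S(N)$-ring* if it has a family of $N$ elements all of whose nonempty subfamily sums are units. It has *many units* if this holds for every $N$.

### Previous results

These are the strongest results I know. I could not search the literature, so attributions beyond the source paper are from memory.

* Knudson [K1] proved invariance for $(SL_n,k)$ when $k$ is an infinite field.
* Theorem A of the source paper [K2] gives invariance for $(E_2,R)$ when $R$ is a domain with many units. It rests on a vanishing theorem of Nesterenko and Suslin [NS]. Hutchinson [H] proved a bounded-degree version of that vanishing for local domains with large finite residue field.
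* Knudson hoped for an analogue of Theorem A for $E_n$, $n\ge3$, on smooth algebras over an infinite field. For a domain $R$ that is not a field, however, $NH_1(SL_2,R)$ has infinite rank (Grunewald–Mennicke–Vaserstein [GMV], Krstić–McCool [KM]), and so does $NH_2(E_3,R)$ (Wendt [W], who also treats other groups of rank two).
* Bux, Mohammadi and Wortman [BMW] proved that $SL_n(\mathbb Z[t])$ is not of type $FP_{n-1}$. This does not itself give an infinitely generated homology group. Cesa and Kelly [CK] proved that $H^2(SL_3(\mathbb Z[t]);\mathbb Q)$ is infinite-dimensional.
* Theorem B of [K2] shows that the classes $x_{\underline\ell}=t^{l_1}\wedge\dots\wedge t^{l_i}$, for $1\le l_1<\dots<l_i$, are nonzero in $H_i(SL_2(\mathbb Z[t]))$. Knudson conjectured that they have infinite order.

### New results

For $d\geq1$, define the ring
$$Q_d(R)=R^{\otimes d}\big/\big(u^2\otimes\dots\otimes u^2-1:\ u\in R^\times\big),$$
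with tensor products over $\mathbb Z$. Let $\nu(R)$ be the least $d$ with $Q_d(R)\ne0$, or $\infty$ if there is none. Thus $\nu(R)$ is the least $d$ for which there are ring homomorphisms $\sigma_1,\dots,\sigma_d$ from $R$ to a common field with
$$\sigma_1(u)^2\cdots\sigma_d(u)^2=1\qquad\text{for all }u\in R^\times. \tag{1}$$

The first theorem replaces the hypothesis of Theorem A by a strictly weaker one that is necessary and sufficient. It also finds the first degree of failure for every other domain.

**Theorem 1.** *Let $R$ be a domain.*

(a) *$NH_i(E_2,R)=0$ for $i<\nu(R)$.*

(b) *For every $d\ge1$, the group $NH_d(E_2,R)$ has $\bigoplus_{\mathbb N}Q_d(R)$ as a direct summand. In particular, it is not finitely generated if $d=\nu(R)<\infty$.*

(c) *Domains with many units have $\nu=\infty$. There is also a domain with $\nu=\infty$ in which no sum of two units is a unit. A local domain with residue field $\mathbb F_{\ell^f}$, where $\ell$ is an odd prime, has $\nu=f(\ell-1)/2$.*

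The second theorem settles Knudson's question in every rank. The new cases are all $n\ge4$.

**Theorem 2.** *Let $R$ be any ring of Krull dimension at least $1$. Let $G$ be $E_n$ with $n\ge3$, or $SL_n$ or $GL_n$ with $n\ge2$. Then $NH_{n-1}(G,R)$ has a free abelian direct summand of infinite rank.*

In particular, $H^{n-1}(SL_n(\mathbb Z[t]);k)$ is infinite-dimensional for every $n\geq2$ and every field $k$. This implies the results of [BMW] and [CK] quoted above.

**Corollary 3.** *Let $R$ be a domain and $n\ge2$. The inclusion $E_n(R)\to E_n(R[t])$ induces an isomorphism in integral homology if and only if either*

* *$n=2$ and $\nu(R)=\infty$, or*
* *$n\ge3$ and $R$ is an infinite field.*

Finally, we strengthen Theorem B and prove Knudson's conjecture.

**Theorem 4.** *The group $E_2(\mathbb Z[t])$ is a retract of $SL_2(\mathbb Z[t])$. Hence its homology is a direct summand of that of $SL_2(\mathbb Z[t])$. In each positive degree, the classes $x_{\underline\ell}$ form a basis of a free abelian direct summand.*

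I do not claim that $n-1$ is the first degree of failure in Theorem 2.

## 2. Proof of Theorem 1

Let $B$ denote the upper triangular subgroup of $SL_2$. For every domain $R$, [K2, §1] gives
$$E_2(R[t])=E_2(R)*_{B(R)}B(R[t]).$$
Since $H_*(B(R))\to H_*(B(R[t]))$ is split injective, the Mayer–Vietoris sequence yields
$$NH_i(E_2,R)\cong H_i(B(R[t]))/H_i(B(R)). \tag{2}$$
Put $U=R^\times$, and let $u\in U$ act on any $R$-module as multiplication by $u^2$. Then $B(R)=R\rtimes U$ and $B(R[t])=R[t]\rtimes U$.

### Part (a)

We refine the "centre kills" argument of [NS]. Call a $U$-module $W$ *acyclic* if $H_i(U,W)=0$ for all $i\geq0$.

**Lemma 5.** *If $V$ is a free $R$-module and $1\le j<\nu(R)$, then $H_j(V)$ is acyclic.*

*Proof.* Write $\mathrm{TS}^bV=(V^{\otimes b})^{\Sigma_b}$ and $S_b=(R^{\otimes b})^{\Sigma_b}$. Let $a,b\ge0$ satisfy $1\le d=a+b<\nu(R)$, with $b=0$ if $R$ has characteristic zero. We first show that $W=\bigwedge^aV\otimes\mathrm{TS}^bV$ is acyclic.

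The abelian group $V$ is torsion-free or a vector space over a prime field. So $\bigwedge^aV$ is identified with the image of the antisymmetrization operator on $V^{\otimes a}$. This operator commutes with $S_a$. Hence $W$ is a module over $S=S_a\otimes S_b$, and $u\in U$ acts as the element $\tau_u=(u^2)^{\otimes d}$ of $S$.

The ring $S$ is a subring of $R^{\otimes d}$, because either $b=0$ or we are working over a field. The extension is integral, since a ring is integral over the invariants of a finite group. The elements $\tau_u-1$ generate the unit ideal of $R^{\otimes d}$. By lying over, they generate the unit ideal of $S$.

On the other hand, $H_i(U,W)$ is an $S$-module on which every $\tau_u$ acts as the identity, because central elements of a group act trivially on its homology. So $H_i(U,W)=0$.

In characteristic zero, $H_j(V)=\bigwedge^jV$, and we are done. In characteristic $\ell>0$, there are natural isomorphisms
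$$H_j(V;\mathbb F_\ell)\cong\begin{cases}\bigoplus_{a+2b=j}\bigwedge^aV\otimes\mathrm{TS}^bV&\ell\text{ odd},\\ \mathrm{TS}^jV&\ell=2.\end{cases}$$
For finite $V$ these are dual to the usual description of the cohomology ring, and the general case follows by direct limits. So $H_j(V;\mathbb F_\ell)$ is acyclic for $1\le j<\nu(R)$.

By the Künneth formula, $\ell$ kills $\widetilde H_*(V)$. For $j\geq1$ we therefore have exact sequences
$$0\to H_j(V)\to H_j(V;\mathbb F_\ell)\to\widetilde H_{j-1}(V)\to0.$$
Induction on $j$ finishes the proof. ∎

By the Hochschild–Serre spectral sequence, $H_i(V\rtimes U)\to H_i(U)$ is an isomorphism for $i<\nu(R)$. Apply this to $V=R$ and $V=R[t]$, and use (2). This proves (a).

### Part (b)

The ring $Q_d(R)$ is the group of $U$-coinvariants of $R^{\otimes d}$. For $l\ge1$, let $\varphi_l(h,u)$ be the coefficient of $t^l$ in $h$. This is a $1$-cocycle on $R[t]\rtimes U$ with values in the $U$-module $R$, and it vanishes on $B(R)$.

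For a tuple $J=(l_1<\dots<l_d)$ of positive integers, push the cup product $\varphi_{l_1}\cup\dots\cup\varphi_{l_d}$ forward to the trivial module $Q_d(R)$. By (2), evaluating this cocycle gives a homomorphism
$$\psi_J:NH_d(E_2,R)\to Q_d(R).$$
A bar chain involves only finitely many polynomials, so only finitely many $\psi_J$ are nonzero on a given class.

In the other direction, the Pontryagin product in $H_*(R[t])$ defines
$$\iota_J:Q_d(R)\to NH_d(E_2,R),\qquad r_1\otimes\dots\otimes r_d\mapsto r_1t^{l_1}\wedge\dots\wedge r_dt^{l_d}.$$
This is well defined because conjugation by $U$ acts trivially on $H_d(B(R[t]))$.

The product $h_1\wedge\dots\wedge h_d$ is represented by $\sum_\pi\operatorname{sgn}(\pi)[h_{\pi(1)}|\cdots|h_{\pi(d)}]$. It follows that $\psi_J\iota_J=\pm\mathrm{id}$ and that $\psi_{J'}\iota_J=0$ for $J'\ne J$. So $\bigoplus_J\iota_J$ is split injective. This proves (b).

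### Part (c)

**Lemma 6.** *Suppose that elements $u_I\in R$, for $I\subseteq\{1,\dots,N\}$, are given by a polynomial over $R$ of degree at most $e$ in the indicator vector of $I$. If $u_\emptyset=0$ and all other $u_I$ are units, then $\nu(R)\ge N/(2e)$.*

*Proof.* Suppose (1) holds with $2ed<N$. The function $P(I)=\prod_i\sigma_i(u_I)^2$ is a polynomial of degree less than $N$ in the indicator vector. Each of its monomials omits a variable, so $\sum_I(-1)^{|I|}P(I)=0$. But $P(\emptyset)=0$ and $P(I)=1$ otherwise, so this sum is $-1$. ∎

Taking $e=1$ shows that an $S(N)$-ring has $\nu\ge N/2$. So many units implies $\nu=\infty$.

Let $R$ be local with residue field $\mathbb F_{\ell^f}$, $\ell$ odd. Lifting an $\mathbb F_\ell$-basis and repeating each element $\ell-1$ times shows that $R$ is an $S(f(\ell-1))$-ring. Conversely, compose the residue map with each of the $f$ automorphisms of the residue field, and take each composite $(\ell-1)/2$ times. Then (1) holds, because $\operatorname{Norm}(\bar u)^{\ell-1}=1$. Hence $\nu(R)=f(\ell-1)/2$.

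For the remaining assertion, take indeterminates $X_{ij}$ for $1\le i\le j$. For finite sets $I$ of positive integers, put
$$u_I=\sum_{i\le j,\ i,j\in I}X_{ij},\qquad R=\mathbb Z[X_{ij}]\,[u_I^{-1}:I\ne\emptyset].$$
Lemma 6 with $e=2$ gives $\nu(R)=\infty$.

Any three distinct nonzero $u_I$ are linearly independent over $\mathbb Q$. Indeed, the coefficient vector of $u_I$ represents evaluation of quadratic forms at the indicator vector of $I$. Given three pairwise nonproportional vectors, some product of two linear forms vanishes at any chosen two and not at the third.

The nonzero $u_I$ are primes of the factorial ring $\mathbb Z[X_{ij}]$. So the units of $R$ are the Laurent monomials in them, up to sign. If a sum of two units were a unit, we could clear denominators and common factors to get $P_1+P_2=P_3$, where the $P_i$ are pairwise coprime signed products of the $u_I$.

The $P_i$ are homogeneous, so they have the same degree. This degree is positive, since $\pm1\pm1\ne\pm1$. Choose $u_I\mid P_1$ and $u_J\mid P_2$. The prime ideal $(u_I,u_J)$ of $\mathbb Q[X_{ij}]$ contains $P_3$, hence one of its linear factors. This contradicts the linear independence above. Theorem 1 is proved. ∎

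## 3. Proof of Theorem 2

We construct subgroups $\mathbb Z^{n-1}\subset GL_n(R[t])$ and detect their fundamental classes in the quotient of a Bruhat–Tits building.

Buildings are used to detect homology in rank two in [W] and [CK]. The use of a polynomial $\prod(x+a_j)-1$ to produce a cocompact group of translations of an apartment comes from [BMW]. The new point is to let this group act on a carefully chosen ideal, which prevents one chamber of the resulting cycle from cancelling.

Until §3.5, $R$ is a domain with fraction field $K$, the element $p\in R$ is a nonzero nonunit, and $n\ge2$. Put
$$\Gamma=GL_n(R[t]),\qquad F=K((t^{-1})),\qquad\mathcal O=K[[t^{-1}]],\qquad V=R[t]^n\otimes_{R[t]}F.$$
We write $\deg$ for the degree in $t$ on $F$, with $\deg0=-\infty$.

### 3.1 The detecting homomorphism

We use the following standard facts about the building $X$ of $V$ [AB, §6.9 and Ch. 11].

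* $X$ is a contractible simplicial complex of dimension $n-1$. Its vertices are the homothety classes $[L]$ of $\mathcal O$-lattices in $V$.
* The chambers (top simplices) containing $[L]$ correspond to the complete flags in $L/t^{-1}L$.
* Vertices have types in $\mathbb Z/n$, and the vertices of a simplex have distinct types. Matrices whose determinant has degree $0$ preserve types.
* A basis $e_1,\dots,e_n$ of $V$ determines an apartment $Y$. Its vertices are the classes of $L_z=\bigoplus_i t^{z_i}\mathcal Oe_i$ for $z\in\mathbb Z^n$, and it triangulates $\mathbb R^n/\mathbb R(1,\dots,1)$. Diagonal matrices act on it by translations. Its chambers at $[L_0]$ are the flags of coordinate subspaces.

Orient simplices by ordering the types. Since $\det\Gamma\subseteq R^\times$, the group $\Gamma$ preserves these orientations.

The chain complex $C_*(X)$ is a resolution of $\mathbb Z$. A projective $\mathbb Z\Gamma$-resolution of $\mathbb Z$ therefore has an augmentation-preserving map to it, unique up to homotopy. Taking coinvariants gives
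$$\theta:H_{n-1}(\Gamma)\to H_{n-1}(C_*(X)_\Gamma)\subseteq C_{n-1}(X)_\Gamma.$$
The last group is free abelian on the $\Gamma$-orbits of chambers.

If a subgroup $\Lambda$ preserves a contractible subcomplex $Y$, then uniqueness up to homotopy shows that $\theta$, restricted to $H_{n-1}(\Lambda)$, factors through the analogous map to $H_{n-1}(C_*(Y)_\Lambda)$. This has two consequences.

**(D1)** The map $\theta$ kills the image of $H_{n-1}(GL_n(R))$, because $GL_n(R)$ fixes a vertex.

**(D2)** Suppose $\Lambda\cong\mathbb Z^{n-1}$ acts on an apartment $Y$ as a full lattice of translations. Then $C_*(Y)$ is a free $\mathbb Z\Lambda$-resolution and $\Lambda\backslash Y$ is a torus. Its fundamental class $[\Lambda]$ satisfies
$$\theta[\Lambda]=\sum_{\mathfrak c}\pm[\mathfrak c],$$
where $\mathfrak c$ runs through representatives of the $\Lambda$-orbits of chambers of $Y$.

### 3.2 Commuting matrices

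Fix $m\ge1$. Put $s=pt^m$, $N=3^{n-1}$ and $q=p^N$. Define
$$a_j=1+s^{3^{n-1-j}}+s^{2\cdot3^{n-1-j}}\quad(1\le j\le n-1),\qquad a_n=1-s.$$
Then $\deg a_1>\dots>\deg a_n>0$, and the product telescopes:
$$a_1\cdots a_n=1-s^N=1-qt^{mN}.$$
For $0\le k\le n-1$, let $c_kt^{D_k}$ be the leading term of $a_1\cdots a_k$. It equals $s^{N-3^{n-1-k}}$. Since $p$ is a nonzero nonunit of a domain,
$$c_k\notin qR,\qquad 0=D_0<D_1<\dots<D_{n-1}=m(N-1). \tag{3}$$

Now set
$$f(x)=\prod_{j=1}^n(x+a_j)-1,\qquad A=R[t][x]/(f),\qquad u_j=x+a_j\in A.$$
The $u_j$ are units, because $u_1\cdots u_n=1$. Since $f(0)=-qt^{mN}$, there is an $R[t]$-algebra homomorphism
$$\varepsilon:A\to(R/qR)[t],\qquad x\mapsto0.$$
Its kernel $M$ is an ideal of $A$, free over $R[t]$ with basis $q,x,\dots,x^{n-1}$. Use this basis to identify $M$ with $R[t]^n$. Then
$$\Gamma=\operatorname{Aut}_{R[t]}(M),\qquad A_K:=K[t][x]/(f)=K[t]^n,\qquad V=F[x]/(f).$$

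Multiplication by the $u_j$ on $M$ generates an abelian subgroup $\Lambda\subset\Gamma$. The entries of these matrices are universal integer polynomials in $p$ and $t$, and
$$\det u_j=(-1)^nf(-a_j)=(-1)^{n-1}.$$
For example, when $n=2$,
$$u_2=\begin{pmatrix}1-s&t^{3m}\\p^3&-(1+s+s^2)\end{pmatrix}.$$
Up to signs, this is the matrix $h_{p,m}$ of [KM].

For $i\neq j$, put $d_{ij}=\deg(a_i-a_j)>0$. The polynomial
$$f(y-a_i)\Big/\prod_{j\ne i}(a_j-a_i)$$
lies in $\mathcal O[y]$ and reduces to $y$ modulo $t^{-1}$. By Hensel's lemma, $f$ has a root $x_i\in-a_i+t^{-1}\mathcal O$. Using $u_1\cdots u_n=1$ for the last equality, we obtain
$$\deg(x_i-x_j)=\deg u_j(x_i)=d_{ij}\quad(i\ne j),\qquad\deg u_i(x_i)=-\sum_{j\ne i}d_{ij}. \tag{4}$$

In particular, the roots are distinct. Let $e_1,\dots,e_n$ be the basis of $V$ defined by $e_i(x_j)=\delta_{ij}$, and let $Y$ be its apartment. Thus
$$L_z=\{g\in V:\deg g(x_i)\le z_i\text{ for all }i\}.$$

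Let $\Delta$ be the symmetric matrix with $\Delta_{ij}=-d_{ij}$ for $i\ne j$ and $\Delta_{ii}=\sum_{j\ne i}d_{ij}$. By (4),
$$u_1^{y_1}\cdots u_n^{y_n}L_z=L_{z-\Delta y}\qquad(y\in\mathbb Z^n).$$
We have $\langle y,\Delta y\rangle=\sum_{i<j}d_{ij}(y_i-y_j)^2$. So $\Delta$ has kernel $\mathbb R(1,\dots,1)$ and restricts to a positive definite automorphism of the hyperplane $\sum z_i=0$. Therefore $\Lambda$ is free abelian on $u_1,\dots,u_{n-1}$ and acts on $Y$ as a full lattice of translations.

### 3.3 A distinguished vertex

The next proof uses energy minimization for a graph Laplacian, a device familiar from chip-firing.

**Lemma 7.** *Let $z\in\mathbb Z^n$ satisfy $\sum z_i=0$ and $L_z\cap A_K\ne0$. Then $z\in\Delta\mathbb Z^n$.*

*Proof.* Since $\Lambda$ preserves $A_K$, we may change $z$ by an element of $\Delta\mathbb Z^n$. So assume that $z$ minimizes, within its coset, the positive definite form $\mathcal E(z)=\langle z,\Delta^{-1}z\rangle$ on the hyperplane $\sum z_i=0$.

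Take $0\ne g\in L_z\cap A_K$. Represent it by a polynomial in $x$ of degree $k\le n-1$, with leading coefficient $0\neq g_k\in K[t]$. If $k=0$, then $z_i\ge\deg g_0\ge0$ for all $i$, so $z=0$.

Suppose $k\ge1$. For $S\subseteq\{1,\dots,n\}$, put
$$\phi(S)=\sum_{i<j,\ i,j\in S}d_{ij}-\sum_{i\in S}z_i.$$
Choose $T$ maximizing $\phi$ among subsets of size $k$. Let $i\notin T$ and $S=T\cup\{i\}$. Lagrange interpolation gives
$$g_k=\sum_{j\in S}\frac{g(x_j)}{\prod_{h\in S\setminus\{j\}}(x_j-x_h)}.$$
By (4), the $j$th term has degree at most
$$z_j-\sum_{h\in S\setminus\{j\}}d_{jh}=\phi(S\setminus\{j\})-\phi(S).$$
The choice of $T$ therefore gives
$$0\le\deg g_k\le\phi(T)-\phi(S)=z_i-\sum_{h\in T}d_{ih}. \tag{5}$$

Let $y$ be the indicator vector of the complement of $T$, and put
$$\kappa=\langle y,\Delta y\rangle=\sum_{i\notin T,\ h\in T}d_{ih}.$$
This is positive because $1\le k\le n-1$. Summing (5) over $i\notin T$ gives $\langle z,y\rangle\ge\kappa$. Hence
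$$\mathcal E(z-\Delta y)=\mathcal E(z)-2\langle z,y\rangle+\kappa\le\mathcal E(z)-\kappa,$$
contradicting minimality. ∎

### 3.4 A chamber that does not cancel

For $0\le k\le n-1$, put $b_k=u_1\cdots u_k$, so that $b_0=1$. Each $b_k$ is monic of degree $k$ in $x$. Hence the $b_k$ form an $R[t]$-basis of $A$. Their values at the roots are as follows.

* If $i>k$, then each $u_j(x_i)$ with $j\le k$ has the same leading term as $a_j$. So $b_k(x_i)$ has leading term $c_kt^{D_k}$.
* If $i\le k$, then $b_k(x_i)=\prod_{j>k}u_j(x_i)^{-1}$ has negative degree.

Identify $L_0/t^{-1}L_0$ with $K^n$ using the $e_i$. Then $t^{-D_k}b_k$ lies in $L_0$ and reduces to $c_kw_k$, where $w_k=e_{k+1}+\dots+e_n$. These reductions form a basis of $K^n$, so
$$L_0=\bigoplus_{k=0}^{n-1}\mathcal O\,t^{-D_k}b_k. \tag{6}$$
Let $\mathfrak c_0$ be the chamber of $Y$ at $[L_0]$ given by the subspaces
$$W_k=\langle e_{k+1},\dots,e_n\rangle\subset K^n\qquad(1\le k\le n-1).$$

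**Lemma 8.** *If $\gamma\in\Gamma$ and $\gamma\mathfrak c_0\subset Y$, then $\gamma\mathfrak c_0\in\Lambda\mathfrak c_0$.*

*Proof.* We have $\gamma L_0=L_z$ for some $z\in\mathbb Z^n$, and $\sum z_i=\deg\det\gamma=0$. The nonzero element $\gamma(1)$ lies in $L_z\cap A_K$. By Lemma 7, after multiplying $\gamma$ on the left by an element of $\Lambda$, we may assume $\gamma L_0=L_0$. We will show that then $\gamma\mathfrak c_0=\mathfrak c_0$.

Write $\gamma b_k=\sum_j\beta_{jk}b_j$ with $\beta_{jk}\in K[t]$. By (6),
$$\deg\beta_{jk}\le D_k-D_j.$$
So $\beta_{jk}=0$ for $j>k$, and $\gamma(1)=\alpha$ for some $\alpha\in K^\times$. Both $\gamma$ and $\gamma^{-1}$ preserve $M\cap K=qR$, so $\alpha\in R^\times$.

Since $A=R[t]\cdot1+M$, it follows that $\gamma$ preserves $A$ and that $\varepsilon\circ\gamma=\alpha\varepsilon$ on $A$. In particular, all $\beta_{jk}$ lie in $R[t]$. Applying $\varepsilon$ to $\gamma b_k$ gives
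$$\sum_{j\le k}\beta_{jk}\,a_1\cdots a_j\equiv\alpha\,a_1\cdots a_k\pmod{qR[t]}.$$
Let $\bar\beta_{jk}\in R$ be the coefficient of $t^{D_k-D_j}$ in $\beta_{jk}$. Comparing coefficients of $t^{D_k}$ and using (3), we find
$$\mu_k:=\sum_{j\le k}\bar\beta_{jk}c_j\equiv\alpha c_k\not\equiv0\pmod{qR}.$$
Thus $\mu_k\ne0$.

Let $\bar\gamma$ be the automorphism of $L_0/t^{-1}L_0$ induced by $\gamma$. The subspace $\bar\gamma W_k$ contains
$$\bar\gamma(c_kw_k)=\sum_{j\le k}\bar\beta_{jk}c_jw_j.$$
The last $n-k$ coordinates of this vector all equal $\mu_k\neq0$. But $\bar\gamma W_k$ is a coordinate subspace of dimension $n-k$, because $\gamma\mathfrak c_0\subset Y$. So $\bar\gamma W_k=W_k$ for every $k$. ∎

By (D2) and Lemma 8,
$$\text{the orbit }[\mathfrak c_0]\text{ has coefficient }\pm1\text{ in }\theta[\Lambda]. \tag{7}$$

### 3.5 End of the proof

Now let $m$ vary, and write $\Lambda^{(m)}$, $L_0^{(m)}$ and $\mathfrak c_0^{(m)}$. Under our identifications, $\Gamma$, $V$, $X$, $\theta$ and $A_K=K[t]^n$ do not depend on $m$.

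By (6), for $r\in\mathbb Z$,
$$t^rL_0^{(m)}\cap K[t]^n=\Big\{\sum_k\beta_kb_k:\ \beta_k\in K[t],\ \deg\beta_k\le r-D_k\Big\}.$$
This space first becomes nonzero at $r=0$, and first spans $V$ over $F$ at $r=m(N-1)$. The difference between these two thresholds is unchanged by homothety and by the action of $\Gamma$. So the vertices $[L_0^{(m)}]$ lie in distinct $\Gamma$-orbits.

A chamber has only $n$ vertices, so the $\mathfrak c_0^{(m)}$ represent infinitely many orbits. By (7), no finite set of orbits supports all the elements $\theta[\Lambda^{(m)}]$. Hence they generate a subgroup of infinite rank in the free abelian group $C_{n-1}(X)_\Gamma$.

Finally, let $R'$ be any ring of positive Krull dimension, and let $G$ be as in Theorem 2. Choose a nonmaximal prime ideal $\mathfrak p$ and put $R=R'/\mathfrak p$. Choose $p'\in R'$ whose image $p\in R$ is a nonzero nonunit. By (D1), the composite
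$$H_{n-1}(G(R'[t]))\to H_{n-1}(\Gamma)\xrightarrow{\ \theta\ }C_{n-1}(X)_\Gamma$$
induces a homomorphism $\theta'$ on $NH_{n-1}(G,R')$.

Apply the construction of §3.2 to the polynomial ring $\mathbb Z[P]$ and the element $P$. It gives commuting matrices over $\mathbb Z[P,t]$, of determinant $\pm1$, which specialize to the $u_j$. Their squares lie in $G(\mathbb Z[P,t])$. For $G=E_n$, this uses Suslin's theorem [Su] that
$$SL_n(\mathbb Z[X_1,\dots,X_r])=E_n(\mathbb Z[X_1,\dots,X_r])\qquad(n\ge3).$$

Substituting $P=p'$ shows that the homomorphism $\mathbb Z^{n-1}\to\Gamma$ given by $u_1^2,\dots,u_{n-1}^2$ factors through $G(R'[t])$. It sends the fundamental class to $\pm2^{n-1}[\Lambda^{(m)}]$. So the image of $\theta'$ contains $2^{n-1}\theta[\Lambda^{(m)}]$ for every $m$, and has infinite rank.

This image is a subgroup of a free abelian group, so it is free, and the surjection onto it splits. Theorem 2 is proved. ∎

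## 4. Proof of Corollary 3

The case $n=2$ follows from Theorem 1(a) and (b). Let $n\ge3$. If $R$ is not a field, invariance fails by Theorem 2.

If $R=k$ is a field, then $E_n=SL_n$ over both $k$ and $k[t]$. For infinite $k$, invariance is Knudson's theorem [K1].

Let $k$ be finite of characteristic $\ell$, and suppose invariance holds. Then evaluation at $t=0$ induces an isomorphism in $\mathbb F_\ell$-cohomology. The group $Z\cong\mathbb Z/\ell$ generated by the elementary matrix $e_{12}(t)$ lies in the kernel of evaluation. So every class of positive degree in $H^*(SL_n(k[t]);\mathbb F_\ell)$ restricts to zero on $Z$.

However, $Z$ embeds in the finite quotient $\bar G=SL_n(k[t]/(t^2))$. By the Evens–Venkov theorem [E], the cohomology of a subgroup of a finite group is a finitely generated module over the cohomology of the group. Since $H^*(Z;\mathbb F_\ell)$ is infinite-dimensional, some class of positive degree on $\bar G$ restricts nontrivially to $Z$. Pulling it back to $SL_n(k[t])$ gives a contradiction. ∎

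## 5. Proof of Theorem 4

Let $\Gamma=SL_2(\mathbb Z[t])$ act on the Bass–Serre tree of Nagao's decomposition [Se, II.1.6]
$$SL_2(\mathbb Q[t])=SL_2(\mathbb Q)*_{B(\mathbb Q)}B(\mathbb Q[t]).$$
The action has no inversions. The endpoints $v,w$ of the fundamental edge lie in different orbits, and their stabilizers are $\Gamma_v=SL_2(\mathbb Z)$ and $\Gamma_w=B(\mathbb Z[t])$.

*Every element of $\Gamma$ that fixes an edge at $w$ is a constant matrix.* Indeed, it lies in $B(\mathbb Z[t])$, so it equals $\pm e_{12}(h)$ for some $h\in\mathbb Z[t]$. It is also conjugate under $B(\mathbb Q[t])$ to an element of $B(\mathbb Q)$. Such a conjugation multiplies $h$ by a nonzero rational number, so $h$ is constant.

Lift a maximal tree of the quotient graph to a subtree $\mathcal T$ containing the edge $[v,w]$. The structure theorem for groups acting on trees [Se, I.5.4] presents $\Gamma$ as follows. It is generated by the groups $\Gamma_y$, for vertices $y$ of $\mathcal T$, together with elements $g_e$ indexed by the edges of the quotient graph. Besides the relations within each $\Gamma_y$, the relations are:

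* $g_e=1$ for edges of the maximal tree;
* relations $g_eag_e^{-1}=a'$, where $a\in\Gamma_y$ fixes an edge at $y$ and $a'\in\Gamma_{y'}$ fixes an edge at $y'$.

Define $\rho$ to be the identity on $\Gamma_w$, and evaluation at $t=0$ on the other vertex groups and on the $g_e$. By the italicized statement, $\rho$ agrees with evaluation at $0$ on every letter in the two listed kinds of relation. So it respects all relations and defines a homomorphism
$$\rho:\Gamma\to\langle SL_2(\mathbb Z),B(\mathbb Z[t])\rangle=E_2(\mathbb Z[t]).$$
It is the identity on both generating subgroups, so it is a retraction.

Next, $B(\mathbb Z[t])=B(\mathbb Z)\times e_{12}(t\mathbb Z[t])$. Projection to the second factor, together with the trivial map on $SL_2(\mathbb Z)$, defines a retraction of
$$E_2(\mathbb Z[t])=SL_2(\mathbb Z)*_{B(\mathbb Z)}B(\mathbb Z[t])$$
onto $e_{12}(t\mathbb Z[t])$. Hence $H_i(t\mathbb Z[t])=\bigwedge^it\mathbb Z[t]$ is a direct summand of $H_i(\Gamma)$. Its standard basis maps to the classes $x_{\underline\ell}$. ∎
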